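# Extremal properties of Lex for modules in general position

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $K$ is an infinite field of any characteristic, $R=K[x_1,\dots,x_n]$ and $\mathfrak m=(x_1,\dots,x_n)$. Modules are graded and finitely generated, and ideals are homogeneous and proper. We write $\mathrm{Lex}(I)$ for the lex-segment ideal of an ideal $I$, and $\mathrm{Gin}_\tau(I)$ for its generic initial ideal in a term order $\tau$. We omit $\tau$ when it is the revlex order.

The Koszul-Betti number $\beta_{ijp}(R/I)$ is the dimension in degree $j$ of the $i$-th Koszul homology of $p$ generic linear forms on $R/I$. Conca proved the following [C, Theorems 4.2, 4.4, 4.5].

**Theorem 1.1** *If $\operatorname{char}K=0$, then for all $i,j,p$*
$$\beta_{ijp}(R/I)\le\beta_{ijp}(R/\mathrm{Gin}(I))\le\beta_{ijp}(R/\mathrm{Lex}(I)).$$
*The numbers of $I$ all agree with those of $\mathrm{Gin}(I)$ iff $I$ is componentwise linear, and with those of $\mathrm{Lex}(I)$ iff $I$ is Gotzmann.*

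For $p=n$ the Lex bound is the theorem of Bigatti, Hulett and Pardue [B, H1, P]. For $i=0$ it is Green's restriction theorem. Its extension to positive characteristic is part of [C, Question 6.2] and is the subject of the preprint [JN], which we do not use.

Koszul homology is Tor against a linear space in general position. Caviglia and Murai proposed to allow other subschemes [CM, Conjecture 1.5]. Let $J^{op}$ denote the image of $J$ under $x_k\mapsto x_{n+1-k}$.

**Conjecture 1.2** *Assume that $\operatorname{char}K=0$ and that $\mathrm{Gin}_{lex}(J)$ is a lex-segment ideal. Then for generic $g\in\mathrm{GL}_n(K)$ and all $i,j$*
$$\dim_K\mathrm{Tor}_i(R/I,R/gJ)_j\le\dim_K\mathrm{Tor}_i(R/\mathrm{Lex}(I),R/\mathrm{Lex}(J)^{op})_j.$$

They proved the cases $i=0,1$ and showed that for $i=0$ neither hypothesis can be dropped. Theorem 1.1 covers the case where $J$ is generated by linear forms. To our knowledge the conjecture has remained open for $i\ge2$.

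We prove it, and show that for $i\geq 2$ both hypotheses are unnecessary. More generally, we treat any number of modules and determine exactly the homological degrees in which Lex is extremal.

**Definition 1.3** Let $N_1,\dots,N_s$ be modules with minimal free resolutions $\mathbb F_1,\dots,\mathbb F_s$, and let $p\ge0$ be any integer. For linear forms $y_1,\dots,y_p$ and $g_1,\dots,g_s\in\mathrm{GL}_n(K)$ put
$$X=\mathrm{Kos}(y_1,\dots,y_p)\otimes g_1\mathbb F_1\otimes\cdots\otimes g_s\mathbb F_s.$$
Here $\mathrm{Kos}$ is the Koszul complex, tensor products are over $R$, and $g_k$ acts on the entries of the differentials. We define $\beta_{ijp}(N_1,\dots,N_s)=\dim_KH_i(X)_j$ for a generic choice of the $y_k$ and $g_k$.

Thus $\beta_{ij0}(M,N)=\dim_K\mathrm{Tor}_i(M,gN)_j$ for generic $g$.

Let $F$ be a free module with basis $e_1,\dots,e_m$, where $\deg e_1\le\dots\le\deg e_m$. Order the monomials of $F_d$ by declaring $ue_k>ve_l$ if $k<l$, or if $k=l$ and $u>_{lex}v$. For a submodule $U\subseteq F$, let $\mathrm{Lex}(U)_d$ be spanned by the largest $\dim U_d$ monomials. By Hulett's extension of Macaulay's theorem [H2] (see also [P]), $\mathrm{Lex}(U)$ is a submodule. Every module can be written as $F/U$ with $U\subseteq\mathfrak mF$.

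**Theorem 1.4** *Let $U_k\subseteq\mathfrak mF_k$, $k=1,\dots,s$, be submodules of free modules. Put $L_k=\mathrm{Lex}(U_k)$ and let $0\le r\le s$.*

*(a) For all $j,p$ and all $i\ge r$,*
$$\beta_{ijp}(F_1/U_1,\dots,F_r/U_r,U_{r+1},\dots,U_s)\le\beta_{ijp}(F_1/L_1,\dots,F_r/L_r,L_{r+1},\dots,L_s).$$
*If $r=1$, this also holds for $i=0$.*

*(b) For every $r\ge2$, every $0\le i<r$ and every $K$, the inequality fails for some ideals in three variables and some $j$, with $s=r$ and $p=0$.*

The bound is explicit. Write $G(L)$ for the set of minimal generators of a monomial ideal $L$, and $\max u$ for the largest index of a variable dividing $u$. Set $\binom ab=0$ unless $0\le b\le a$.

**Corollary 1.5** *For all ideals $I,J$, generic $g$, all $i\ge2$ and all $j$,*
$$\dim_K\mathrm{Tor}_i(R/I,R/gJ)_j\le\dim_K\mathrm{Tor}_i(R/\mathrm{Lex}(I),R/\mathrm{Lex}(J)^{op})_j=\sum\binom{\max u+\max v-n-2}{i-2}.$$
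*The sum is over $u\in G(\mathrm{Lex}(I))$ and $v\in G(\mathrm{Lex}(J))$ with $\deg u+\deg v=j-i+2$. In particular, Conjecture 1.2 is true.*

Section 2 collects general facts, and Section 3 computes the numbers of Definition 1.3 for strongly stable ideals. Section 4 proves Theorem 1.4(a) and extends the equality statements of Theorem 1.1. Section 5 proves Theorem 1.4(b) and compares the various gins. There we also answer the remaining half of [C, Question 6.2], in the negative. Section 6 contains two questions.

## 2. Preliminaries

We write $[M]=\sum_j\dim_K(M_j)t^j$ and compare series coefficientwise. For a possibly empty list $\mathbf N=(N_1,\dots,N_s)$ put
$$B_{ip}(\mathbf N)=\sum_j\beta_{ijp}(\mathbf N)t^j.$$
The order of the list is irrelevant. Put $\mathfrak p_a=(x_1,\dots,x_a)$ and $\mathfrak q_a=(x_{n-a+1},\dots,x_n)$.

The complex $X=X(\xi)$ of Definition 1.3 depends on a point $\xi\in R_1^p\times\mathrm{GL}_n(K)^s$. In each internal degree its differentials are matrices of regular functions of $\xi$. Hence $\beta_{ijp}(\mathbf N)$ is the minimum of $\dim H_i(X(\xi))_j$ over all $\xi$. Generic freeness [E, Theorem 14.4], applied to the cokernels of the differentials, shows that one non-empty open set gives the minimum for all $i,j$. For $\xi$ generic we call $X(\xi)$ a *generic complex of* $(\mathbf N,p)$.

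**Lemma 2.1** *Consider a property of complexes that is invariant under quasi-isomorphisms and changes of coordinates. Fix a module $M$ and $0\le a\le n$, and let $X$ be a generic complex of $(\mathbf N,p)$.*

*1) The property holds for a generic complex of $((\mathbf N,M),p)$ iff it holds for $X\otimes M$.*

*2) If it holds for a generic complex of $(\mathbf N,p+a)$, then it holds for $X\otimes R/\mathfrak p_a$.*

*In particular, $[H_i(X\otimes M)]=B_{ip}(\mathbf N,M)$ and $[H_i(X\otimes R/\mathfrak p_a)]=B_{i,p+a}(\mathbf N)$.*

Proof: The group $\mathrm{GL}_n(K)$ acts diagonally on the points $\xi$, and $X(h\xi)=hX(\xi)$. For 1), use that $(h,\xi)\mapsto(h\xi,h)$ is an isomorphism of varieties. For 2), use that $(h,\xi)\mapsto(h\xi,hx_1,\dots,hx_a)$ is dominant and that $\mathrm{Kos}(x_1,\dots,x_a)$ resolves $R/\mathfrak p_a$. ∎

Let $\mathcal P_N=\sum\beta_{ij}(N)t^jz^i$ be the generating function of the graded Betti numbers of $N$.

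**Lemma 2.2** *1) $B_{ip}(\mathbf N,I)\le B_{ip}(\mathbf N,\mathrm{Gin}(I))$ and $B_{ip}(\mathbf N,R/I)\le B_{ip}(\mathbf N,R/\mathrm{Gin}(I))$.*

*2) One has*
$$(1-t)B_{ip}(\mathbf N)\le B_{i,p+1}(\mathbf N)\le B_{ip}(\mathbf N)+tB_{i-1,p}(\mathbf N).$$
*The second inequality is an equality if $\mathfrak m$ kills $H_i$ and $H_{i-1}$ of a generic complex of $(\mathbf N,p)$.*

*3) If $p\ge n$, then $\sum_iB_{ip}(\mathbf N)z^i=(1+tz)^{p-n}\prod_k\mathcal P_{N_k}$.*

Proof: 1) This is the deformation argument of [C, Lemma 2.1] and [CM, Section 2]. There is a flat family of quotients $R/I_\lambda$ over the affine line such that $I_0=\mathrm{Gin}(I)$ and, for $\lambda\ne0$, $I_\lambda$ is obtained from $I$ by a change of coordinates [E, Section 15.8]. Take $X$ generic. In a fixed degree $j$, the complexes $X\otimes I_\lambda$ are the fibres of a complex of finite free $K[\lambda]$-modules. So for general $\lambda$
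$$\beta_{ijp}(\mathbf N,I)\le\dim H_i(X\otimes I_\lambda)_j\le\dim H_i(X\otimes I_0)_j.$$
The same argument applies to $R/I_\lambda$.

2) Use the exact sequence
$$H_i(X)(-1)\xrightarrow{y}H_i(X)\to H_i(X\otimes\mathrm{Kos}(y))\to H_{i-1}(X)(-1)\xrightarrow{y}H_{i-1}(X).$$

3) The complex $\mathrm{Kos}(y_1,\dots,y_n)$ resolves $K$, and the differentials of the other factors vanish modulo $\mathfrak m$. ∎

Generic initial ideals and strongly stable ideals are Borel-fixed in every characteristic [E, Section 15.9]. We use two standard consequences of this invariance.

* For $p\le n$, a Borel-fixed ideal has the same Koszul homology dimensions with respect to the variables generating $\mathfrak q_p$ as with respect to $p$ generic forms [C, Lemma 3.1].
* For two Borel-fixed ideals $I,J$, the pair $(I,gJ)$ with $g$ generic can be moved to $(I,J^{op})$ by a change of coordinates [CM, Remark 3.5]. Indeed $g=b_1wb_2$, with $b_1,b_2$ upper triangular and $w$ reversing the variables.

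The next notion takes over the role played by proper sequences in [C] and [CHH].

**Definition 2.3** For a bounded complex $Y$ of modules put $\overline Y=Y\otimes\mathrm{Kos}(x_1,\dots,x_n)$. We call $Y$ *$c$-tight* if the inclusion $Y\to\overline Y$ is injective on $H_i$ for all $i\ge c$.

Tightness is preserved by quasi-isomorphisms, changes of coordinates, twists and direct sums. Since $\mathfrak m$ kills the homology of $\overline Y$, a $c$-tight complex satisfies $\mathfrak mH_i(Y)=0$ for $i\ge c$. Any complex of the form $\overline Y$ is $0$-tight, because multiplication in the Koszul algebra splits the inclusion $\overline Y\to\overline{\overline Y}$.

## 3. Koszul-Betti numbers and monomial ideals

Write a monomial as $w=x_{k_1}\cdots x_{k_d}$ with $k_1\le\dots\le k_d$. Its *prefixes* are the monomials $x_{k_1}\cdots x_{k_e}$ with $0\le e\le d$.

Let $I$ be a monomial ideal. For a monomial $w\in I$, let $\pi(w)$ be its shortest prefix lying in $I$. Put $P(I)=\{u\in I:\pi(u)=u\}$. For $u\in P(I)$, the monomials $w$ with $\pi(w)=u$ are exactly those of $uK[x_{\max u},\dots,x_n]$.

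If $I$ is strongly stable, then
$$w\in\mathfrak mI\ \Longrightarrow\ w/x_{\max w}\in I \tag{1}$$
for every monomial $w$. In that case $P(I)=G(I)$, and we recover the decomposition of Eliahou and Kervaire [EK].

For any monomial ideal set
$$\mu_a(I)=[I\cap K[x_1,\dots,x_a]],\qquad\gamma_a(I)=\sum_{u\in P(I),\ \max u=a}t^{\deg u},$$
with $\mu_0=0$. The monomials $w\in I\setminus P(I)$ with $\max w=a$ are those of $x_a(I\cap K[x_1,\dots,x_a])$. Therefore
$$\gamma_a=(1-t)\mu_a-\mu_{a-1}. \tag{2}$$

For a monomial submodule $V=\bigoplus I_ke_k\subseteq\mathfrak mF$ put $\mu_a(V)=\sum t^{\deg e_k}\mu_a(I_k)$, and define $\gamma_a(V)$ likewise. Then (2) still holds. We call $V$ strongly stable if every $I_k$ is.

When $P(I)$ is finite it is the Pommaret basis of $I$. Part 1) of the next lemma is the known fact that such a basis has linear quotients [HSS, Proposition 26].

**Lemma 3.1** *Suppose that $P(I)=\{u_1>\dots>u_m\}$ is finite, where exponent vectors are compared lexicographically regardless of degree. Put $I^{(l)}=(u_1,\dots,u_l)$ and $a=\max u_l$.*

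*1) Multiplication by $u_l$ induces an isomorphism $(R/\mathfrak p_{a-1})(-\deg u_l)\cong I^{(l)}/I^{(l-1)}$.*

*2) If $I$ is strongly stable, then $(u_l/x_a)\,\mathfrak p_{a-1}\subseteq I^{(l-1)}$.*

Proof: Fix $k<a$ and let $v$ be the part of $u_l$ in the variables $x_1,\dots,x_k$. It is a proper prefix of $u_l$, so $v\notin I$. Let $w\in I$ be a monomial whose part in $x_1,\dots,x_k$ is $vx_k$. Then $vx_k$ is a prefix of $\pi(w)$, and so $\pi(w)>u_l$.

This applies to $w=x_kw'$ whenever $\pi(w')=u_l$. It follows that for every $l$ the space $\bigoplus_{h\le l}u_hK[x_{\max u_h},\dots,x_n]$ is an ideal, hence equal to $I^{(l)}$, and that 1) holds. If $I$ is strongly stable, the observation also applies to $w=x_ku_l/x_a$. This gives 2). ∎

**Proposition 3.2** *For every list $\mathbf N$, every monomial submodule $V\subseteq\mathfrak mF$ and all $i,p$,*
$$B_{ip}(\mathbf N,V)\le\sum_{a=1}^n\gamma_a(V)B_{i,p+a-1}(\mathbf N).$$

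Proof: We may assume that $V=I$ is an ideal. Fix $j$. Replacing $I$ by $I+\mathfrak m^e$ with $e\gg0$ changes neither side in degree $j$ and makes $P(I)$ finite. Tensor the filtration of 3.1 with a generic complex of $(\mathbf N,p)$. The long exact sequences and 2.1 give the inequality. ∎

We now show that for strongly stable ideals this estimate is exact in high homological degrees.

**Lemma 3.3** *Let $I$ be strongly stable and $c\ge1$. Let $X$ be a bounded free complex in non-negative homological degrees such that $X\otimes R/\mathfrak p_a$ is $c$-tight for $0\le a<n$.*

*1) The complex $X\otimes I$ is $c$-tight. For $i\ge c$, and also for $i=0$ when $c=1$,*
$$[H_i(X\otimes I)]=\sum_a\gamma_a(I)[H_i(X\otimes R/\mathfrak p_{a-1})].$$

*2) The complex $X\otimes R/I$ is $(c+1)$-tight. For $i>c$,*
$$[H_i(X\otimes R/I)]=[H_i(X)]+[H_{i-1}(X\otimes I)].$$

Proof: 1) Use the notation of 3.1 and omit twists. Write $u_l=x_au'$ and $\mathfrak p=\mathfrak p_{a-1}$. Multiplication by $u_l$ maps the exact sequence $0\to\mathfrak p\to R\to R/\mathfrak p\to0$ to
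$$0\to I^{(l-1)}\to I^{(l)}\to R/\mathfrak p\to0,$$
and induces the identity on $R/\mathfrak p$. So for any free complex $Y$ the connecting map of the second sequence factors as
$$H_i(Y\otimes R/\mathfrak p)\to H_{i-1}(Y\otimes\mathfrak p)\xrightarrow{u_l}H_{i-1}(Y\otimes I^{(l-1)}).$$

By 3.1(2), the map $u_l:\mathfrak p\to I^{(l-1)}$ is $x_a$ times the map $u':\mathfrak p\to I^{(l-1)}$. Hence the connecting map is $x_a$ times an $R$-linear map. It therefore vanishes whenever $\mathfrak m$ kills $H_i(Y\otimes R/\mathfrak p)$. This is the case for $Y=X$ and $i\ge c$, and for $Y=\overline X$ and all $i$.

Thus for $i\ge c$ and $Y=X,\overline X$ the sequence
$$0\to H_i(Y\otimes I^{(l-1)})\to H_i(Y\otimes I^{(l)})\to H_i(Y\otimes R/\mathfrak p)\to0$$
is exact. When $c=1$ it is also exact for $i=0$, since $H_{-1}=0$. This proves the formula.

For $i\ge c$, map the sequence for $X$ to the one for $\overline X$. The right map is injective by hypothesis, and the left one by induction on $l$. So the middle map is injective, and $X\otimes I$ is $c$-tight.

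2) Since $I\subseteq\mathfrak m$, the quasi-isomorphism $\overline X\to X\otimes K$ factors through $\overline X\otimes R/I$. Hence $H_i(\overline X)\to H_i(\overline X\otimes R/I)$ is injective for all $i$. As $X$ is $c$-tight, $H_i(X)\to H_i(X\otimes R/I)$ is injective for $i\ge c$. So for $i>c$ and $Y=X,\overline X$ we have exact sequences
$$0\to H_i(Y)\to H_i(Y\otimes R/I)\to H_{i-1}(Y\otimes I)\to0.$$
These give the formula. Comparing them as before, and using 1), gives the tightness. ∎

**Theorem 3.4** *Let each entry of $\mathbf N$ be either a strongly stable submodule $L_k\subseteq\mathfrak mF_k$ or the quotient $F_k/L_k$ by one. Let $r$ be the number of quotients and $c=\max(r,1)$. Let $L\subseteq\mathfrak mF$ be strongly stable. Then for every $p$:*

*(a) a generic complex of $(\mathbf N,p)$ is $c$-tight;*

*(b) $B_{ip}(\mathbf N,L)=\sum_a\gamma_a(L)B_{i,p+a-1}(\mathbf N)$ for $i\ge r$, and for all $i\ge0$ if $r\le1$;*

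*(c) $B_{ip}(\mathbf N,F/L)=B_{ip}(\mathbf N,F)+B_{i-1,p}(\mathbf N,L)$ for $i>c$.*

Proof: Splitting direct sums, we may assume that all the submodules are ideals. Suppose that (a) holds for $\mathbf N$ and all $p$. By 2.1, Lemma 3.3 applies to a generic complex of $(\mathbf N,p)$. It gives (b) and (c) for $\mathbf N$. It also gives (a) for $(\mathbf N,L)$ and, when $r\ge1$, for $(\mathbf N,R/L)$. So it remains to prove (a) for the empty list and for the list $(R/L)$.

Let $X=\mathrm{Kos}(y_1,\dots,y_p)$. If $p\ge n$, then $X$ and $X\otimes R/L$ have the form $\overline Y$ and are $0$-tight. If $p<n$, then $H_i(X)=0$ for $i>0$. This settles the empty list, and then 3.3 shows that $X\otimes R/L$ is $2$-tight.

To treat $H_1(X\otimes R/L)$ for $p<n$, we may assume that $(y_1,\dots,y_p)=\mathfrak q_p$. The connecting map identifies this module with
$$(L\cap\mathfrak q_p)/\mathfrak q_pL\ \subseteq\ L/\mathfrak q_pL=H_0(X\otimes L).$$
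By (1) we have $\mathfrak q_p\cap\mathfrak mL=\mathfrak q_pL$. So this submodule injects into $L/\mathfrak mL=H_0(\overline X\otimes L)$. By naturality of connecting maps, $H_1(X\otimes R/L)\to H_1(\overline X\otimes R/L)$ is injective. ∎

The case $r=1$, $p\le n$ of the next formula is due to Aramova and Herzog [AH].

**Corollary 3.5** *For strongly stable ideals $L_1,\dots,L_r$ and $i\ge r\ge1$,*
$$B_{ip}(R/L_1,\dots,R/L_r)=\sum_{T\subseteq\{1,\dots,r\}}\ \sum_{(u_k)\in\prod_{k\in T}G(L_k)}\binom{p-n+\sum_{k\in T}(\max u_k-1)}{i-|T|}\,t^{\,i+\sum_{k\in T}(\deg u_k-1)}.$$

Proof: For the empty list, $B_{ip}=\binom{p-n}{i}t^i$ when $i\ge1$. Parts (b) and (c) of 3.4 then give the case $r=1$, $i\ge2$. They also give the inductive step from $r$ to $r+1$.

Let $r=i=1$. If $p<n$, the previous proof shows that $H_1$ has as a basis the $u\in G(L_1)$ with $\max u>n-p$, as required. If $p\ge n$, use 2.2(3). ∎

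## 4. The Lex bound and the case of equality

Let $U\subseteq\mathfrak mF$ be a submodule. Let $I_k$ be the ideal of $e_k$-coefficients of the elements of $U\cap(Re_1+\dots+Re_k)$, and put
$$U^*=\bigoplus_k\mathrm{Gin}(I_k)e_k.$$
Up to twists, $U$ has a filtration with factors $I_k$, and $F/U$ has one with factors $R/I_k$. Hence $[U^*]=[U]$. The long exact sequences together with 2.1 and 2.2(1) give
$$B_{ip}(\mathbf N,U)\le B_{ip}(\mathbf N,U^*),\qquad B_{ip}(\mathbf N,F/U)\le B_{ip}(\mathbf N,F/U^*). \tag{3}$$

We say that a strongly stable submodule $L\subseteq\mathfrak mF$ *dominates* $U$ if $[L]=[U]$ and $\mu_a(L)\le\mu_a(U^*)$ for all $a$. The next statement is a form of Green's theorem for modules; compare [Gr].

**Proposition 4.1** *$\mathrm{Lex}(U)$ dominates $U$.*

Proof: The submodule $\mathrm{Lex}(U)$ is strongly stable. It lies in $\mathfrak mF$ because the basis elements of degree $d$ are the last monomials of $F_d$.

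Green's theorem [BH, Theorem 4.2.12] holds over any infinite field. It says that the image of a subspace $V\subseteq R_d$ modulo a generic linear form has dimension at least that of $\mathrm{Lex}(V)$ modulo $x_n$. The latter image is again a lex-segment, so the theorem can be iterated. Applied to the Borel-fixed ideal $\mathrm{Gin}(I_k)$, it gives $\mu_a(\mathrm{Lex}(I_k))\le\mu_a(\mathrm{Gin}(I_k))$.

It remains to compare $\mathrm{Lex}(U)$ with the strongly stable submodule $\bigoplus\mathrm{Lex}(I_k)e_k$. For a monomial subspace $V\subseteq F_d$, let $V'$ be the span of its monomials not involving $x_n$. By iteration, it suffices to prove the following: if $V$ is strongly stable and $W\subseteq F_d$ is a lex-segment with $\dim W\le\dim V$, then $\dim W'\le\dim V'$.

We may assume that $\dim W=\dim V$. Put $T=\{f\in F_{d-1}:x_nf\in V\}$. Then $\dim T=\dim V-\dim V'$, and $R_1T\subseteq V$ by stability. Hulett's theorem, applied to the submodule $T\oplus V\oplus F_{>d}$, gives $x_n\mathrm{Lex}(T)\subseteq W$. Hence $\dim W-\dim W'\ge\dim T$, as required. ∎

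The summation by parts below follows the pattern of [B] and [C, Proposition 3.6].

**Proposition 4.2** *If $L$ dominates $U$, then for every list $\mathbf N$ and all $i,p$,*
$$B_{ip}(\mathbf N,U)\le\sum_{a=1}^n\gamma_a(L)B_{i,p+a-1}(\mathbf N).$$

Proof: Put $h_a=B_{i,p+a}(\mathbf N)$. By (3) and 3.2, the left side is at most $\sum\gamma_a(U^*)h_{a-1}$. By (2) and the equality $\mu_n(L)=\mu_n(U^*)$,
$$\sum_{a=1}^n\big(\gamma_a(L)-\gamma_a(U^*)\big)h_{a-1}=\sum_{a=1}^{n-1}\big(\mu_a(U^*)-\mu_a(L)\big)\big(h_a-(1-t)h_{a-1}\big).$$
In each term on the right, the first factor is non-negative by domination and the second by 2.2(2). ∎

Together with 4.1, the next theorem proves Theorem 1.4(a).

**Theorem 4.3** *The conclusion of Theorem 1.4(a) holds whenever each $L_k$ dominates $U_k$.*

Proof: Given a list $\mathbf N$, let $\mathbf N'$ be the list obtained by replacing each $U_k$ with $L_k$. Call $i$ *admissible* for a list with $r$ quotients if $i\ge r$, or if $r=1$ and $i=0$. We must show that $B_{ip}(\mathbf N)\le B_{ip}(\mathbf N')$ for all $p$ and all admissible $i$.

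This is trivial for the empty list. Every other list is reached by the following three steps, in which $L$ dominates $U$.

*Adding a submodule.* Suppose the claim holds for $\mathbf N$. For admissible $i$, Proposition 4.2 and 3.4(b) give
$$B_{ip}(\mathbf N,U)\le\sum_a\gamma_a(L)B_{i,p+a-1}(\mathbf N)\le\sum_a\gamma_a(L)B_{i,p+a-1}(\mathbf N')=B_{ip}(\mathbf N',L).$$
In particular, $B_{ip}(U)\le B_{ip}(L)$ for all $i\ge0$.

*The list $(F/U)$.* Let $p\le n$. By (3) and domination,
$$B_{0p}(F/U)\le[F/\mathfrak q_pF]-\mu_{n-p}(U^*)\le[F/\mathfrak q_pF]-\mu_{n-p}(L)=B_{0p}(F/L).$$
Since $F$ has no higher Koszul homology,
$$B_{1p}(F/U)=B_{0p}(U)-B_{0p}(F)+B_{0p}(F/U),\qquad B_{ip}(F/U)=B_{i-1,p}(U)\quad(i\ge2).$$
The same identities hold for $L$. So the claim holds for all $i$ when $p\le n$. The case $p>n$ follows from the case $p=n$ by 2.2(3).

*Adding a further quotient.* Suppose the claim holds for a list $\mathbf N$ with $r\ge1$ quotients, and let $i\ge r+1$. Use the long exact sequence, then the claim for $\mathbf N$ and the first step, and finally 3.4(c):
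$$\begin{aligned}B_{ip}(\mathbf N,F/U)&\le B_{ip}(\mathbf N,F)+B_{i-1,p}(\mathbf N,U)\\&\le B_{ip}(\mathbf N',F)+B_{i-1,p}(\mathbf N',L)=B_{ip}(\mathbf N',F/L).\end{aligned}$$
This completes the induction. ∎

Proof of Corollary 1.5: Take $r=s=2$ and $p=0$ in 1.4(a). Lex-segment ideals are Borel-fixed, so the right side is computed by the pair $\mathrm{Lex}(I),\mathrm{Lex}(J)^{op}$. Its value is given by 3.5, where only $T=\{1,2\}$ contributes. The cases $i=0,1$ of Conjecture 1.2 are proved in [CM, Theorems 1.3 and 1.4]. ∎

The case $r=1$, $s=2$, $i=p=0$ of 1.4(a) bounds the Hilbert function of $I/(I\cdot gJ)$. It gives
$$\dim(I\cdot gJ)_j\ge\dim(\mathrm{Lex}(I)\,\mathrm{Lex}(J)^{op})_j,$$
so [CM, Theorem 1.4] holds in every characteristic.

We turn to the case of equality.

**Theorem 4.4** *Let $r\ge1$, and for $k=1,\dots,r$ let $L_k$ dominate $U_k\subseteq\mathfrak mF_k$, where $F_k\ne0$. The following are equivalent:*

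*i) $\beta_{ijp}(F_1/U_1,\dots,F_r/U_r)=\beta_{ijp}(F_1/L_1,\dots,F_r/L_r)$ for all $i\ge r$ and all $j,p$;*

*ii) for each $k$, the modules $F_k/U_k$ and $F_k/L_k$ have the same graded Betti numbers.*

*For ideals $U_k=I_k$ and $L_k=\mathrm{Lex}(I_k)$, these conditions hold iff every $I_k$ is Gotzmann. For $\operatorname{char}K=0$ and $L_k=\mathrm{Gin}(I_k)$, they hold iff every $I_k$ is componentwise linear.*

Proof: Put
$$D_{ip}=B_{ip}(F_1/L_1,\dots,F_r/L_r)-B_{ip}(F_1/U_1,\dots,F_r/U_r),\qquad\Delta=\prod_k\mathcal P_{F_k/L_k}-\prod_k\mathcal P_{F_k/U_k}.$$
By 2.2(3), $\sum_iD_{ip}z^i=(1+tz)^{p-n}\Delta$ for $p\ge n$. By 4.3 with one factor and $p=n$, we have $0\ne\mathcal P_{F_k/U_k}\le\mathcal P_{F_k/L_k}$. So ii) is equivalent to $\Delta=0$.

Assume i) and take $p=n+r$. Then $(1+tz)^r\Delta$ has no term of degree $\ge r$ in $z$, which forces $\Delta=0$.

Conversely, assume $\Delta=0$ and let $i\ge r$. By 2.2(2), 3.4(a) and 4.3,
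$$D_{i+1,p+1}\ge D_{i+1,p}+tD_{ip}\ge tD_{ip}\ge0.$$
Iterating gives $0\le t^nD_{ip}\le D_{i+n,p+n}=0$, which is i).

Finally, an ideal has the graded Betti numbers of its lex-segment ideal iff it is Gotzmann [HH, Corollary 1.4]. In characteristic $0$ it has those of its Gin iff it is componentwise linear [AHH, Theorem 1.1]. ∎

## 5. Low homological degrees and other gins

Proof of Theorem 1.4(b): We start from the example of [CM, Remark 3.6]. Let $n=3$ and
$$I=(x_1,x_2)^3+\mathfrak m^4,\qquad L=\mathrm{Lex}(I)=(x_1^3,x_1^2x_2,x_1^2x_3,x_1x_2^2)+\mathfrak m^4.$$
Both ideals are strongly stable. We have $(I\cap I^{op})_3=\langle x_2^3\rangle$ and $(L\cap L^{op})_3=0$. For ideals $A,A'$, the modules $\mathrm{Tor}_0$ and $\mathrm{Tor}_1$ of $R/A$ and $R/A'$ are $R/(A+A')$ and $(A\cap A')/AA'$. Hence
$$\beta_{030}(R/I,R/I)=3>2=\beta_{030}(R/L,R/L),$$
$$\beta_{130}(R/I,R/I)=1>0=\beta_{130}(R/L,R/L).$$

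Now let $r\geq 2$. Let $X$ be a generic complex, with $p=0$, of either pair. Its homology has finite length, so we can choose $e>3$ such that for both pairs it vanishes in internal degrees $\ge e$.

Append $r-2$ copies of $R/(x_1^e)$ to each pair, noting that $(x_1^e)$ is a lex-segment ideal. The new generic complex is the tensor product of $X$ with a Koszul complex on $r-2$ forms of degree $e$. Filter it by Koszul degree. The $k$-th factor is a sum of $\binom{r-2}k$ copies of $X(-ke)$, shifted homologically by $k$.

In internal degree $ke+3$ all the other factors are exact. So in that degree the $i$-th homology has dimension
$$\binom{r-2}{k}\dim H_{i-k}(X)_3.$$
Given $0\le i<r$, choose $0\le k\le r-2$ with $i-k\in\{0,1\}$. This dimension is then strictly larger for $I$ than for $L$. ∎

No other choice of extremal ideals repairs this failure.

**Proposition 5.1** *Let $\operatorname{char}K=0$ and $n=3$. Among pairs of quotients of $R$ that both have Hilbert function $1,3,6,6,0$, no pair maximizes both $\beta_{030}$ and $\beta_{370}$.*

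Proof: The ideals $I$ and $L$ above are the only strongly stable ideals with this Hilbert function. A pair maximizing $\beta_{030}$ has $\beta_{030}\ge3$, so by 2.2(1) one of its two gins is $I$. No cubic generator of $I$ involves $x_3$. Hence 2.2(1) and 3.5 give $\beta_{370}=0$ for this pair. But $\beta_{370}(R/L,R/L)=1$ by 3.5. ∎

Conca also proved that in characteristic $0$ the revlex gin has the smallest Koszul-Betti numbers among all gins [C, Theorem 5.1]. This extends to several ideals.

**Theorem 5.2** *Let $\operatorname{char}K=0$, let $I_1,\dots,I_r$ be ideals, and let $\tau_1,\dots,\tau_r$ be term orders with $x_1>\dots>x_n$. Then for all $j,p$ and $i\ge r$,*
$$\beta_{ijp}(R/\mathrm{Gin}(I_1),\dots,R/\mathrm{Gin}(I_r))\le\beta_{ijp}(R/\mathrm{Gin}_{\tau_1}(I_1),\dots,R/\mathrm{Gin}_{\tau_r}(I_r)).$$

Proof: The proof of [C, Theorem 5.1] shows that $\mu_a(\mathrm{Gin}_\tau(I))\le\mu_a(\mathrm{Gin}(I))$ for every ideal $I$ and all $a$. Since $\mathrm{Gin}(\mathrm{Gin}(I))=\mathrm{Gin}(I)$, the strongly stable ideal $\mathrm{Gin}_\tau(I)$ dominates $\mathrm{Gin}(I)$. Now apply 4.3. ∎

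Question 6.2 of [C] asks whether the Lex bound and the minimality of the revlex gin survive in positive characteristic. The first does, by Theorem 1.4. The second fails in every positive characteristic.

**Example 5.3** Let $\operatorname{char}K=q>0$ and $n=3$. Put
$$A=x_1(x_1,x_2)^q+\mathfrak m^{q+2},\qquad J=A+(x_2^{q+1}+x_1x_3^q).$$
An invertible upper triangular matrix fixes $A$. Modulo $A$, it multiplies each of $x_2^{q+1}$ and $x_1x_3^q$ by a non-zero scalar. For the second monomial this uses the additivity of $q$-th powers.

A generic matrix is the product of a lower and an upper triangular matrix, and lower triangular matrices do not change initial ideals. Therefore
$$\mathrm{Gin}(J)=A+(x_2^{q+1}),\qquad\mathrm{Gin}_{lex}(J)=A+(x_1x_3^q).$$
Counting monomials by their exponent of $x_3$, we get
$$\dim R_1\mathrm{Gin}(J)_{q+1}=(q+3)+(q+2),\qquad\dim R_1\mathrm{Gin}_{lex}(J)_{q+1}=(q+2)+(q+1)+3.$$
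Both ideals contain $R_{q+2}$, so
$$\beta_{1,q+2}(R/\mathrm{Gin}(J))=\beta_{1,q+2}(R/\mathrm{Gin}_{lex}(J))+1.$$

## 6. Some questions

By 5.1, the largest values in different homological degrees need not come from the same ideals.

**Question 6.1** For fixed $i<r$ and $j$, what is the largest value of $\beta_{ij0}(R/I_1,\dots,R/I_r)$ when the Hilbert functions of the $I_k$ are prescribed?

In characteristic $0$, if $R/I$ and $R/\mathrm{Lex}(I)$ have the same Betti numbers in one positive homological degree, then they do in all higher ones [CHH].

**Question 6.2** If equality holds in Corollary 1.5 for one $i\ge2$ and all $j$, does it hold for all larger $i$?
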